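# A short proof that competitive equilibrium for linear chores is CLS-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Ma, Tao, Yang and Zheng, and independently Kroer, Mehta and Nan, recently proved that computing an exact competitive equilibrium of a Fisher market with linear chores is CLS-complete. We give a short proof of the hardness result, starting from the same problem as they do. It uses two elementary lemmas. The first approximates a square by a telescoping sum of inequalities. The second shows that, when disutilities come from a shortest-path metric, equilibrium prices are almost stationary for a simple quadratic function.

## 1. Introduction

A *linear chores Fisher market* has finitely many agents and divisible chores. Agent $u$ must earn $B_u$, chore $v$ has supply $S_v$, and one unit of chore $v$ gives agent $u$ disutility $d_{uv}$. All these numbers are positive rationals, written in binary.

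A *competitive equilibrium* (see [3]) consists of prices $p\ge0$ and an allocation $z\ge0$. Every chore must be fully allocated, and the bundle of each agent $u$ must minimize $\sum_v d_{uv}z_{uv}$ subject to $\sum_v p_vz_{uv}\ge B_u$. An optimal bundle contains no unpaid chore, so all equilibrium prices are positive. Every equilibrium satisfies

$$
\sum_u z_{uv}=S_v,\qquad \sum_v p_vz_{uv}=B_u,\qquad
z_{uv}>0\ \Longrightarrow\ \frac{p_v}{d_{uv}}=\max_{v'}\frac{p_{v'}}{d_{uv'}}.
\tag{1}
$$

The search problem asks for an exact rational equilibrium.

**Theorem.** *Computing a competitive equilibrium of a linear chores Fisher market is CLS-complete. It is CLS-hard even if only the prices are requested, all supplies are $1$, and all earning requirements lie in $\{1,M\}$, where $M$ is a power of two depending on the instance.*

### Previous results

CLS-completeness was proved in November 2026 by Liu, Ma, Tao, Yang and Zheng [10] and, independently, by Kroer, Mehta and Nan [9]. The refinement to two earning levels is due to [9]. Both papers rely on the following earlier results, and these are the only results we import.

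**Fact A (membership).** Computing an exact equilibrium of a linear chores Fisher market is in PPAD [5] and in PLS [4]. Hence it is in $\mathrm{CLS}=\mathrm{PPAD}\cap\mathrm{PLS}$ [7].

**Fact B (source problem; [8, Theorem 2.1 and Lemma A.1]).** The following problem is CLS-hard. Given a rational quadratic polynomial $Q$ and a rational $\varepsilon>0$ in binary, find an *$\varepsilon$-KKT point*: a point $x\in[0,1]^n$ such that, for every $i$,

$$
x_i<1\ \Longrightarrow\ \partial_iQ(x)\le\varepsilon,
\qquad
x_i>0\ \Longrightarrow\ \partial_iQ(x)\ge-\varepsilon .
$$

The proof in [10] expands the logarithmic dual Eisenberg–Gale objective and corrects it with chains of max–min gadgets. It shows that agents use only their designated chores and that every gadget computes its intended output. It then bounds the derivatives of four kinds of remainder terms.

The proof in [9] is a chain of four reductions, passing through three kinds of quadratic programs with difference constraints. It approximates squares using the Disser–Skutella counting network [6] and minimum-cost flow duality. Its main market argument shows, by acyclicity and path decomposition of the earning flow, that each agent performs part of her own chore. It recovers exact KKT points by solving linear programs, justified by determinant bounds.

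### What is new

Our contribution is a simpler proof of the Theorem. Two observations remove the steps just listed.

1. **The triangle inequality replaces the analysis of the allocation.** If $d_{av}\le d_{au}d_{uv}$ and $d_{uu}=1$, then at every equilibrium chore $u$ is optimal for agent $u$, whatever the supplies and earning requirements. One summation then gives the first-order inequality we need. We never determine which chores an agent performs.

2. **Squares need only be approximated in value.** Our objective is linear in all auxiliary variables. So stationarity lets us compare with points whose auxiliary variables are completely different. We need no derivative estimates or multipliers for the gadget, and we never show that it computes its intended output at equilibrium.

The result is a single reduction. Its decoder takes the price differences $p_i-p_0$ and rounds those that are close to $0$ or $1$.

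The remaining ingredients are known. Splitting $Q$ into a variance minus weighted squared differences, and folding a pair of prices by max and min, appear in [10]. Difference constraints, with one agent and one chore per variable and two earning levels, appear in [9]. Approximating a square by repeated folding goes back to Yarotsky [11]. Relaxing folds to inequalities is an idea of Ben-Tal and Nemirovski [2]; see also [1].

## 2. Squares from difference constraints

A *difference constraint* is an inequality $y_v-y_u\le c$. Fix $L\ge1$, take real variables $\alpha_k,\beta_k$ for $0\le k\le L$, and write $\Delta_k=\alpha_k-\beta_k$. Consider the system

$$
\begin{gathered}
\alpha_k\ge\max(\alpha_{k-1},\beta_{k-1})-2^{-k},\qquad
\beta_k\le\min(\alpha_{k-1},\beta_{k-1})\qquad(1\le k\le L),\\
|\Delta_L|\le2^{-L}.
\end{gathered}
\tag{2}
$$

It consists of $4L+2$ difference constraints with right-hand sides in $[0,1]$. Define the affine function

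$$
\ell=\sum_{k=1}^L\bigl(2^{1-k}\Delta_k+4^{-k}\bigr).
$$

**Lemma 1.**

(a) *Every solution of (2) satisfies $\ell\ge\Delta_0^2-4^{-L}$.*

(b) *Any $\alpha_0,\beta_0\in[0,1]$ extend to a solution of (2) with all variables in $[-1,1]$ and $\ell\le\Delta_0^2$.*

*Proof.* (a) Subtracting the two inequalities at level $k$ gives $|\Delta_{k-1}|\le\Delta_k+2^{-k}$. Squaring gives

$$
\Delta_{k-1}^2-\Delta_k^2\le2^{1-k}\Delta_k+4^{-k}.
$$

Summing over $k$ gives $\Delta_0^2-\Delta_L^2\le\ell$, and $\Delta_L^2\le4^{-L}$.

(b) Define $\alpha_k,\beta_k$ by equality in the first line of (2). Then $\Delta_k=|\Delta_{k-1}|-2^{-k}$. By induction, $|\Delta_k|\le2^{-k}$ and $\alpha_k,\beta_k\in[2^{-k}-1,\,1]$. The telescoping sum in (a) now gives the equality $\ell=\Delta_0^2-\Delta_L^2$. ∎

## 3. Markets from metrics

Let $V$ be a set of $N$ indices, and let $T\subseteq V$ be nonempty. For $y\in\mathbb R^V$, let $\bar y$ be the mean of $y$ over $T$, and put

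$$
H(y)=\frac12\sum_{i\in T}(y_i-\bar y)^2 .
$$

**Lemma 2.** *Let*

$$
P=\{y\in\mathbb R^V:\ y_v-y_u\le c_{uv}\text{ for all }u,v\},
\qquad
F(y)=H(y)+b\cdot y+\mathrm{const},
$$

*where the data are rational, $0\le c_{uv}\le2$, $|b_v|<1$ and $\sum_vb_v=0$. Given an integer $M\ge4$ in binary, one can construct in polynomial time a market with chore set $V$ and earning requirements in $\{M,M^2\}$ such that every equilibrium price vector $p$ satisfies*

$$
p\in P\qquad\text{and}\qquad \nabla F(p)\cdot(q-p)\le\frac{72N}{M}\quad\text{for all }q\in P .
$$

*Proof.* Replace $c_{uv}$ by the shortest-path distance from $u$ to $v$ under the arc lengths $c$. This does not change $P$, since constraints can be summed along a path. Now $c_{uu}=0$ and $c_{av}\le c_{au}+c_{uv}$, and still $0\le c_{uv}\le2$.

Let $m_v=M$ for $v\in T$ and $m_v=1$ otherwise. The market has one agent and one chore for each element of $V$, with

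$$
d_{uv}=1+\frac{c_{uv}}{M+2},\qquad B_v=Mm_v,\qquad S_v=m_v+b_v .
$$

These numbers are positive, $d_{uu}=1$, and $d_{av}\le d_{au}d_{uv}$. Let $(p,z)$ be any equilibrium.

*Step 1: each agent's own chore is optimal for her.* We claim that for all $u,v$,

$$
p_v\le d_{uv}\,p_u,\qquad\text{with equality if }z_{uv}>0. \tag{3}
$$

Some agent $a$ performs part of chore $u$, so (1) gives $p_v/p_u\le d_{av}/d_{au}\le d_{uv}$. If $z_{uv}>0$, then (1) also gives $p_v/d_{uv}\ge p_u/d_{uu}=p_u$.

*Step 2: the prices lie in $P$.* Put $\xi_v=p_v-M$. By (1), we have $\sum_vS_vp_v=\sum_vB_v=M\sum_vS_v$, that is,

$$
\sum_vS_v\xi_v=0. \tag{4}
$$

Hence $\min p\le M\le\max p$. By (3),

$$
p_v-p_u\le c_{uv}\,\frac{p_u}{M+2}.
$$

Taking $u$ to be a cheapest chore gives $\max p-\min p\le2$, so $|\xi_v|\le2$ for all $v$. The same inequality now gives $p_v-p_u\le c_{uv}$ for all $u,v$.

*Step 3: an exact first-order inequality.* Let $q\in P$. Adding a constant to all entries of $q$ keeps it in $P$. It also preserves $\nabla F(p)\cdot q$, because the entries of $\nabla F(p)$ sum to zero. So we may assume $\min q=M+2$. Then $\max q\le M+4$, so $\|q-p\|_\infty\le6$. Moreover, $q_v\le q_u+c_{uv}\le d_{uv}q_u$. By (1) and (3),

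$$
\sum_vS_vq_v=\sum_{u,v}z_{uv}q_v\le\sum_{u,v}z_{uv}d_{uv}q_u
=\sum_{u,v}z_{uv}\frac{p_v}{p_u}q_u=\sum_u\frac{B_u}{p_u}q_u .
$$

Thus the vector $g$ with $g_v=S_v-B_v/p_v$ satisfies $g\cdot q\le0$. Also $g\cdot p=\sum_vS_vp_v-\sum_vB_v=0$. Hence $g\cdot(q-p)\le0$.

*Step 4: $g$ is close to $\nabla F(p)$.* We have $g_v=b_v+m_v\xi_v/p_v$. The derivative $\partial_vF(p)$ equals $b_v+\xi_v-\bar\xi$ for $v\in T$, and $b_v$ otherwise. Therefore

$$
g_v-\partial_vF(p)=
\begin{cases}
\bar\xi-\xi_v^2/p_v,& v\in T,\\
\xi_v/p_v,& v\notin T.
\end{cases}
$$

Since $|\xi_v|\le2$ and $p_v\ge M/2$, both fractions have absolute value at most $8/M$. By (4),

$$
M\,|T|\,|\bar\xi|=\Bigl|\sum_{v\notin T}\xi_v+\sum_vb_v\xi_v\Bigr|\le4N .
$$

So $\|g-\nabla F(p)\|_1\le12N/M$. Together with Step 3, this gives $\nabla F(p)\cdot(q-p)\le6\cdot12N/M$. ∎

## 4. Proof of the Theorem

By Fact A, it remains to prove hardness. Let $(Q,\varepsilon)$ be an instance of the problem in Fact B, with $n\ge1$ variables.

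### Normalization

Put $x_0=0$, $T=\{0,\dots,n\}$ and $\lambda=1/(2n+2)\le1/4$. Sums over $i<j$ range over pairs in $T$. Drop the constant term of $Q$. Since $x_i^2=(x_0-x_i)^2$ and $2x_ix_j=x_i^2+x_j^2-(x_i-x_j)^2$, we can write

$$
Q(x)=\sum_{i<j}A_{ij}(x_i-x_j)^2+\sum_{i=1}^n\gamma_ix_i .
$$

After multiplying $Q$ and $\varepsilon$ by a common positive rational, we may assume

$$
\sum_{i<j}|A_{ij}|+\sum_i|\gamma_i|\le\lambda,\qquad\varepsilon\le1. \tag{5}
$$

Put $w_{ij}=\lambda-A_{ij}$. Then $0\le w_{ij}\le2\lambda\le1/2$ and $\sum_{i<j}w_{ij}\le n$. Let $h=\varepsilon/2$, and let $L$ be the least positive integer with $n4^{-L}\le h^2/8$.

### Construction

Start with variables $y_0,\dots,y_n$ and the constraints $0\le y_i-y_0\le1$. For each pair $i<j$, add a copy of (2) with $(\alpha_0,\beta_0)=(y_i,y_j)$ and $2L$ new variables, and call its affine function $\ell_{ij}$. Let $V$ index all $N=n+1+n(n+1)L$ variables. Finally, add the constraints $y_v-y_u\le2$ for all $u,v\in V$.

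Let $P$ be the resulting polyhedron. It has the form required by Lemma 2, with $c_{uv}$ the smallest bound imposed on $y_v-y_u$. Define

$$
F(y)=H(y)+\sum_{i=1}^n\gamma_i(y_i-y_0)-\sum_{i<j}w_{ij}\,\ell_{ij}(y).
$$

The linear part of $F$ is a combination of differences of variables, so its coefficients sum to zero. Each coefficient is $\gamma_i$, $-\sum_i\gamma_i$ or $\pm2^{1-k}w_{ij}$, so it has absolute value at most $1/2$. Thus Lemma 2 applies.

Construct its market, with $M$ the least power of two such that $72N/M\le h^2/8$. Since $L$ and $\log M$ are polynomial in the input length, this takes polynomial time.

### Comparing $F$ with $Q$

Let $\pi(y)=(y_1-y_0,\dots,y_n-y_0)$. The identity $H(y)=\lambda\sum_{i<j}(y_i-y_j)^2$ gives

$$
F(y)-Q(\pi(y))=\sum_{i<j}w_{ij}\bigl((y_i-y_j)^2-\ell_{ij}(y)\bigr).
$$

The two parts of Lemma 1 therefore yield:

- **(A)** Every $y\in P$ satisfies $\pi(y)\in[0,1]^n$ and $F(y)\le Q(\pi(y))+h^2/8$.
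- **(B)** For every $x'\in[0,1]^n$ there is $q\in P$ with $\pi(q)=x'$ and $F(q)\ge Q(x')$.

For (B), set $q_0=0$ and $q_i=x'_i$, and extend by Lemma 1(b). All entries lie in $[-1,1]$, so the constraints $q_v-q_u\le2$ also hold.

### Decoding

Let $p$ be any equilibrium price vector and put $x=\pi(p)$. By Lemma 2, $p\in P$, so $x\in[0,1]^n$. Let $e_i$ be the $i$-th unit vector. We claim that, for $1\le i\le n$ and $\sigma\in\{1,-1\}$,

$$
x+\sigma he_i\in[0,1]^n\quad\Longrightarrow\quad\sigma\,\partial_iQ(x)\le h. \tag{6}
$$

Apply (B) to $x'=x+\sigma he_i$ to obtain $q$. On $T$, the vector $q-p$ is constant apart from an additional $\sigma h$ in coordinate $i$. Hence $H(q-p)=\lambda nh^2\le h^2/2$. By (5), the coefficient of $x_i^2$ in $Q$ has absolute value at most $1/4$. Therefore

$$
\begin{aligned}
\sigma h\,\partial_iQ(x)-\frac{h^2}4
&\le Q(x')-Q(x)\\
&\le F(q)-F(p)+\frac{h^2}8&&\text{by (A) and (B)}\\
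&=\nabla F(p)\cdot(q-p)+H(q-p)+\frac{h^2}8&&\text{as }F-H\text{ is affine}\\
&\le\frac{h^2}8+\frac{h^2}2+\frac{h^2}8&&\text{by Lemma 2.}
\end{aligned}
$$

This proves (6).

Now define $\hat x_i=0$ if $x_i<h$, $\hat x_i=1$ if $x_i>1-h$, and $\hat x_i=x_i$ otherwise. This is well defined because $h\le1/2$. Each coordinate moves by at most $h$. By (5), each partial derivative of $Q$ therefore changes by at most $4h\sum_{i<j}|A_{ij}|\le h$.

If $\hat x_i<1$, then $x_i\le1-h$, and (6) with $\sigma=1$ gives $\partial_iQ(\hat x)\le2h=\varepsilon$. If $\hat x_i>0$, then $x_i\ge h$, and (6) with $\sigma=-1$ gives $\partial_iQ(\hat x)\ge-\varepsilon$. So $\hat x$ is an $\varepsilon$-KKT point, computed from the prices in polynomial time. By Fact B, computing equilibrium prices is CLS-hard.

### Unit supplies and two earning levels

Measure chore $v$ in units of $S_v$, so that its supply becomes $1$ and its disutilities become $S_vd_{uv}$. Divide all earning requirements by $M$, so that they lie in $\{1,M\}$. The equilibria of the two markets correspond under $p'_v=S_vp_v/M$ and $z'_{uv}=z_{uv}/S_v$. This gives the restricted form of the Theorem. ∎
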